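\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{sectsty}
\sectionfont{\large}

\newcommand{\grad}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{cor}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large \bf A short proof of the point vortex limit for 2D Euler flows with unbounded vorticity}\\[2em]
{\bf Abstract:}
Ceci and Seis proved that concentrated, possibly unbounded vortices in a bounded planar domain follow the Kirchhoff--Routh system in the $2$-Wasserstein distance, for a time that does not depend on the concentration scale. We give a short proof of their theorem by inserting two test functions into the symmetrized vorticity equation. The squared distance to a point vortex yields the Wasserstein estimate, and a weight with a simple pole on a moving front keeps the vortices apart. The self-induced velocity is never estimated, so the original hypothesis on the size of the vorticity can be dropped.
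\end{flushleft}

\section{Introduction}

This paper concerns the passage from the two-dimensional Euler equations to point vortex dynamics in a bounded domain that may have holes. Our goal is a short and elementary proof of the main theorem of Ceci and Seis \cite{CS21}, which quantifies this passage for unbounded vorticities.

Point vortices were introduced by Helmholtz, and their equations of motion were developed further by Kirchhoff, Routh and Lin. Marchioro and Pulvirenti \cite{MP83} were the first to derive the model rigorously. They observed that the self-interaction of a vortex does not change its moment of inertia, and that the rest of the velocity field is Lipschitz as long as the vortices are separated. The main difficulty is then to show that the separation persists, since the velocity becomes large when the vorticity concentrates. Refinements of their method can be found in \cite{MP93,CM15,BM18}. Other approaches rely on the energy \cite{Turkington87} or on gluing \cite{DDMW20}.

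The theorem in \cite{CS21} assumes concentration only in the Wasserstein sense, and it applies to every solution with vorticity in $L^p$, $p>2$, whose initial datum obeys a certain size condition. Its proof takes eight lemmas. Each vortex is first compared with its center of vorticity, and a second Gronwall argument compares the centers with the point vortices. To keep the vortices apart, the self-induced velocity is bounded pointwise by an interpolation inequality, and fluid particles are tracked in a case analysis. The sequel \cite{CS22} treats the whole plane and allows $L^p$ norms of any polynomial size, provided that the initial supports lie in small balls. It keeps this scheme and adds an iteration for the vorticity outside those balls.

The proof given here uses a single identity, \eqref{weak} below, twice. Testing it with the squared distance to the point vortex gives the Wasserstein estimate at once, with no centers of vorticity. Testing it with a weight that blows up on a front moving away from the initial support gives a nonincreasing quantity, which prevents vorticity from crossing the front. This replaces the interpolation inequality, the velocity bound and the case analysis. Neither step involves an $L^p$ norm, so we obtain the theorem without the size condition.

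Several ingredients are due to others. The symmetrized identity is classical, see \cite{MP83,Delort91,Schochet95}. The cancellation in the second moment is that of \cite{MP83}, and the direct comparison with the limiting trajectories is in the spirit of Dobrushin \cite{Dobrushin79}. Cut-off functions and high moments have long been used to control outlying vorticity \cite{MP93,ISG99}. Closest to our second step is the work of Cao, Fan and Wang \cite{CFW26}, from which we take the idea that the quadratic structure of the equation can confine the support without any velocity bound. For nonnegative $L^1$ vorticity in the whole plane, they derive a nonlinear differential inequality for a generating polynomial of radial moments. That polynomial truncates the integral of $|x|^2/(1-z|x|^4)$, which is a weight with a simple pole. Our Lemma \ref{front} is a local counterpart that needs no moments or conservation laws, and it admits supports of any shape as well as an external field. No result from these papers is used in the proofs.

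Section \ref{S2} contains the setting and the statements, and Section \ref{S3} the proofs.

\section{Mathematical setting and result}\label{S2}

Let $\Omega\subset\R^2$ be a smooth bounded connected domain with inner boundary curves $\Gamma_1,\dots,\Gamma_M$, where $M\ge0$. The vorticity $\omega$ of an ideal incompressible fluid in $\Omega$ solves
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\grad\omega=0,\qquad \omega(0)=\bar\omega .
\end{equation}
The velocity $u$ is tangent to $\partial\Omega$ and has constant circulation $\gamma_m$ along $\Gamma_m$. To express it in terms of $\omega$, set
\[
G(z)=-\frac1{2\pi}\log|z|,\qquad K(z)=\frac{z^\perp}{2\pi|z|^2},\qquad z^\perp=(-z_2,z_1).
\]
For $y\in\Omega$, let $H(\cdot,y)$ be the harmonic function with boundary values $G(\cdot-y)$. Let $w_m$ be the harmonic function that equals $1$ on $\Gamma_m$ and $0$ on the rest of $\partial\Omega$. Let $\xi_m$ be the divergence-free, curl-free field tangent to $\partial\Omega$ with circulation $1$ along $\Gamma_m$ and $0$ along the other inner curves. With
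\[
R(x,y)=\grad_x^\perp H(x,y)+\sum_{m=1}^M w_m(y)\xi_m(x),\qquad b(x)=\sum_{m=1}^M\gamma_m\xi_m(x),
\]
the Biot--Savart law is
\begin{equation}\label{BS}
u(t,x)=\int_\Omega\big(K(x-y)+R(x,y)\big)\,\omega(t,y)\,dy+b(x).
\end{equation}
All we need to know about $R$ and $b$ is that they are smooth on the open sets $\Omega\times\Omega$ and $\Omega$. For $H$, this is seen from the formula $H(x,y)=\int_{\partial\Omega}P(x,z)G(z-y)\,d\sigma(z)$, where $P$ is the Poisson kernel.

As in \cite{CS21}, we let $\omega$ be any distributional solution that belongs to $L^p(\Omega)$ for some $p>2$, locally uniformly in $t\in[0,\infty)$. On bounded time intervals, $u$ is then bounded in $W^{1,p}(\Omega)$, and hence in $L^\infty(\Omega)$. By the DiPerna--Lions theory \cite{DL89,Ambrosio04}, there is a measure-preserving flow $\phi_t$ such that
\begin{equation}\label{flow}
\phi_t(x)=x+\int_0^t u(s,\phi_s(x))\,ds,\qquad \omega(t,\phi_t(x))=\bar\omega(x)
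\end{equation}
for almost every $x$.

The initial datum is a sum $\bar\omega=\bar\omega_1+\dots+\bar\omega_N$, in which each $\bar\omega_i$ has a fixed sign and intensity $a_i=\int\bar\omega_i\,dx\neq0$. We define $\omega_i$ by $\omega_i(t,\phi_t(x))=\bar\omega_i(x)$ and write
\[
\mu_i(t)=\frac{\omega_i(t,x)}{a_i}\,dx,\qquad \Omega_i(t)=\spt\mu_i(t).
\]
Thus $\omega=\sum_i\omega_i$, and the probability measure $\mu_i(t)$ is the push-forward of $\mu_i(0)$ under $\phi_t$. We assume that the vortices are initially separated,
\begin{equation}\label{sep0}
\dist(\Omega_i(0),\Omega_j(0))\ge\delta\quad(i\ne j),\qquad \dist(\Omega_i(0),\partial\Omega)\ge\delta,
\end{equation}
and concentrated around points $\bar Y_i\in\Omega$,
\begin{equation}\label{conc}
W_2\left(\frac{\bar\omega_i}{a_i},\delta_{\bar Y_i}\right)=\left(\int|x-\bar Y_i|^2\,d\mu_i(0)\right)^{1/2}\le\eps .
\end{equation}
The condition $\eps\ll\delta$ of \cite{CS21} is taken in the form $\eps\le\delta/10$. Notice that \eqref{conc} implies
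\begin{equation}\label{near}
\dist(\bar Y_i,\Omega_i(0))\le\delta/10 .
\end{equation}

The Kirchhoff--Routh system reads
\begin{equation}\label{KR}
\dot Y_i=\sum_{j\ne i}a_jK(Y_i-Y_j)+\sum_{j=1}^N a_jR(Y_i,Y_j)+b(Y_i),\qquad Y_i(0)=\bar Y_i .
\end{equation}
Equations \eqref{BS} and \eqref{KR} are those of \cite{CS21}, where the harmonic corrections are denoted by $\eta=\int H(\cdot,y)\omega(y)\,dy$ and $\theta=\sum_ja_jH(\cdot,Y_j)$.

Let $\rho(t)$ be the smallest of the numbers
\[
\dist(\Omega_i(t),\Omega_j(t)),\quad \dist(\Omega_i(t),\partial\Omega),\quad |Y_i(t)-Y_j(t)|,\quad \dist(Y_i(t),\partial\Omega),
\]
taken over all $i$ and all $j\neq i$. We denote by $T\in(0,\infty]$ the largest time such that
\begin{equation}\label{sep}
\rho(t)\ge\delta/2\quad\mbox{for all }t\in[0,T).
\end{equation}
To see that this makes sense, note that $\rho(0)\ge4\delta/5$ by \eqref{sep0} and \eqref{near}. The solution of \eqref{KR} can be continued as long as $\rho$ stays away from zero. Moreover, $\rho$ is continuous, because by \eqref{flow} each of the sets $\Omega_i(t)$ and $\Omega_i(s)$ lies within distance $\|u\|_{L^\infty}|t-s|$ of the other. In particular,
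\begin{equation}\label{exit}
\rho(T)=\delta/2\quad\mbox{if }T<\infty .
\end{equation}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on $\Omega$, $\delta$, $N$, the intensities $a_i$ and the circulations $\gamma_m$. Such constants are independent of $\eps$, of $t$, of $p$ and of the $L^p$ norm of the vorticity.

\begin{theorem}\label{main}
Suppose that \eqref{sep0} and \eqref{conc} hold with $\eps\le\delta/10$. Then $T\gtrsim1$, and there is a constant $C\lesssim1$ such that, for every $i\in\{1,\dots,N\}$,
\[
W_2\left(\frac{\omega_i(t)}{a_i},\delta_{Y_i(t)}\right)\le\sqrt N\,e^{Ct}\eps\quad\mbox{for all }t\in[0,T).
\]
\end{theorem}

This is Theorem 1 of \cite{CS21}, except that the latter also assumes a decomposition $\bar\omega=\bar\omega^p+\bar\omega^\infty$ with
\[
\|\bar\omega^p\|_{L^p}\lesssim\eps^{-2(1-2/p)},\qquad\|\bar\omega^\infty\|_{L^\infty}\lesssim\eps^{-2}.
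\]

The two companion statements in \cite{CS21} also hold without this assumption. The first concerns the full vorticity. For signed measures of equal total mass, $W_1(\nu,\nu')$ denotes the supremum of $\int\zeta\,d(\nu-\nu')$ over all $1$-Lipschitz functions $\zeta$.

\begin{cor}\label{cor}
In the setting of Theorem \ref{main},
\[
W_1\Big(\omega(t),\sum_{i=1}^Na_i\delta_{Y_i(t)}\Big)\lesssim e^{Ct}\eps\quad\mbox{for all }t\in[0,T).
\]
\end{cor}

The second concerns the centers of vorticity $X_i(t)=\int x\,d\mu_i(t)$.

\begin{theorem}\label{centers}
In the setting of Theorem \ref{main}, for every $i\in\{1,\dots,N\}$,
\[
|X_i(t)-Y_i(t)|+|\dot X_i(t)-\dot Y_i(t)|\lesssim e^{Ct}\eps\quad\mbox{for all }t\in[0,T).
\]
\end{theorem}

\section{Proofs}\label{S3}

We begin by reducing the corollary to Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
If $\zeta$ is $1$-Lipschitz, then
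\[
\int\zeta\omega\,dx-\sum_ia_i\zeta(Y_i)\le\sum_i|a_i|\int|x-Y_i|\,d\mu_i\le\sum_i|a_i|\,W_2\left(\frac{\omega_i}{a_i},\delta_{Y_i}\right)
\]
by the Cauchy--Schwarz inequality.
\end{proof}

For the theorems, we introduce the far field $F_i=u-K*\omega_i$ and the distances
\[
D_i(t)=W_2\left(\frac{\omega_i(t)}{a_i},\delta_{Y_i(t)}\right),\qquad D(t)=\Big(\sum_{i=1}^ND_i(t)^2\Big)^{1/2}.
\]
The time variable will often be suppressed.

Let $\psi\in C^1([0,T)\times\R^2)$. By \eqref{flow}, the function $t\mapsto\int\psi\,d\mu_i$ is locally Lipschitz, with derivative $\int(\partial_t\psi+u\cdot\grad\psi)\,d\mu_i$. We insert $u=F_i+a_iK*\mu_i$ and use that $K$ is odd. This gives, for almost every $t$,
\begin{equation}\label{weak}
\begin{split}
\frac d{dt}\int\psi\,d\mu_i&=\int(\partial_t\psi+F_i\cdot\grad\psi)\,d\mu_i\\
&\quad+\frac{a_i}2\iint\big(\grad\psi(x)-\grad\psi(y)\big)\cdot K(x-y)\,d\mu_i(x)\,d\mu_i(y).
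\end{split}
\end{equation}
Exchanging $x$ and $y$ is legitimate because $|K|*\mu_i$ is bounded when $p>2$.

Our first lemma compares the far field with the velocity of the point vortex.

\begin{lemma}\label{far}
For $t\in[0,T)$ and $x\in\Omega_i(t)$,
\[
|F_i(t,x)|+|\dot Y_i(t)|\lesssim1\quad\mbox{and}\quad|F_i(t,x)-\dot Y_i(t)|\lesssim|x-Y_i(t)|+D(t).
\]
\end{lemma}

\begin{proof}
Set $B_{ij}(x,y)=a_jK(x-y)+a_jR(x,y)+b(x)/N$, where the first term is omitted if $j=i$. Then \eqref{BS} and \eqref{KR} say that
\begin{equation}\label{kernel}
F_i(x)=\sum_j\int B_{ij}(x,y)\,d\mu_j(y),\qquad\dot Y_i=\sum_jB_{ij}(Y_i,Y_j).
\end{equation}
Let $Q_{ij}$ be the set of pairs $(x,y)\in\Omega\times\Omega$ such that both points are at distance at least $\delta/2$ from $\partial\Omega$ and, if $j\ne i$, from each other. The function $B_{ij}$ is smooth in a neighborhood of this compact set, so it is bounded and Lipschitz on it. By \eqref{sep}, $Q_{ij}$ contains $\Omega_i(t)\times\Omega_j(t)$ and the pair $(Y_i,Y_j)$. This proves the first estimate and shows that
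\[
|F_i(x)-\dot Y_i|\lesssim\sum_j\int\big(|x-Y_i|+|y-Y_j|\big)\,d\mu_j(y)\lesssim|x-Y_i|+D.\qedhere
\]
\end{proof}

The Wasserstein estimate now follows from the first choice of test function.

\begin{lemma}\label{gronwall}
There is a constant $C\lesssim1$ such that $D(t)\le\sqrt Ne^{Ct}\eps$ for all $t\in[0,T)$.
\end{lemma}

\begin{proof}
Take $\psi=\frac12|x-Y_i(t)|^2$ in \eqref{weak}. The double integral vanishes, since $\grad\psi(x)-\grad\psi(y)=x-y$ is orthogonal to $K(x-y)$. By Lemma \ref{far} and the Cauchy--Schwarz inequality,
\[
\frac12\frac d{dt}D_i^2=\int(x-Y_i)\cdot(F_i-\dot Y_i)\,d\mu_i\lesssim D_i^2+D_iD\lesssim D^2 .
\]
We sum over $i$ and apply Gronwall's lemma, using that $D(0)\le\sqrt N\eps$.
\end{proof}

It remains to keep the vortices apart. We shall show that, for a time of order one, $\Omega_i(t)$ stays in the set
\[
U_i=\{x\in\R^2:\ \dist(x,\Omega_i(0))\le\delta/5\}.
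\]
The idea is to test with $1/q$, where $\{q=0\}$ is a front that surrounds the vortex and moves outward at a rate $V$. The motion of the front contributes $-V\int q^{-2}\,d\mu_i$ to \eqref{weak}. The self-interaction costs at most a multiple of $(1+\int q^{-1}\,d\mu_i)\int q^{-2}\,d\mu_i$, and the first factor involves only the quantity being estimated. A large constant $V$ therefore suffices. To make this rigorous, we continue the function $1/s$ linearly below a level $\kappa>0$.

\begin{lemma}\label{front}
There is a time $t_0\gtrsim1$ such that $\Omega_i(t)\subset U_i$ for all $i$ and all $t<\min\{T,t_0\}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function with $\chi=2$ on $\Omega_i(0)$, $\chi=0$ outside $U_i$, and $|\grad\chi|+|\grad^2\chi|\lesssim1$. For instance, mollify twice the indicator function of the $\delta/10$-neighborhood of $\Omega_i(0)$ at scale $\delta/10$. The bounds then do not depend on the shape of $\Omega_i(0)$. For $V>0$ and $\kappa\in(0,1)$, define
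\[
q(t,x)=\chi(x)-1+Vt,\qquad h=\frac1{\max\{q,\kappa\}},\qquad\psi=\int_q^\infty\frac{ds}{\max\{s,\kappa\}^2}.
\]
The function $\psi$ is $C^1$. It equals $1/q$ where $q\ge\kappa$ and is at least $1/\kappa$ elsewhere. Hence
\[
0<h\le\psi,\qquad\partial_t\psi=-Vh^2,\qquad\grad\psi=-h^2\,\grad\chi .
\]
Since $|1/h(x)-1/h(y)|\le|\chi(x)-\chi(y)|$, we have $|h(x)-h(y)|\lesssim h(x)h(y)|x-y|$. Consequently,
\begin{align*}
|\grad\psi(x)-\grad\psi(y)|&\lesssim|h(x)^2-h(y)^2|+h(y)^2|x-y|\\
&\lesssim\big(h(x)^2h(y)+h(x)h(y)^2+h(y)^2\big)|x-y|,
\end{align*}
with constants independent of $\kappa$ and $V$. The factor $|x-y|$ cancels the singularity of $K$ in \eqref{weak}.

Put $I(t)=\int\psi\,d\mu_i$, so that $\int h\,d\mu_i\le I$. As $|F_i|\lesssim1$ on $\Omega_i(t)$ by Lemma \ref{far}, identity \eqref{weak} yields
\begin{equation}\label{key}
\frac{dI}{dt}\le\big(A(1+I)-V\big)\int h^2\,d\mu_i\quad\mbox{for almost every }t\in[0,T),
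\end{equation}
with a positive constant $A\lesssim1$ that is independent of $\kappa$ and $V$. We choose $V=3A$. Then $I$ is nonincreasing on any interval on which $I\le2$. Because $q(0,\cdot)=1$ on $\Omega_i(0)$, we have $I(0)=1$, and by continuity $I\le1$ on all of $[0,T)$.

Let $t_0=1/V$ and $t<\min\{T,t_0\}$. Outside $U_i$ we have $q<0$, and thus $\psi\ge1/\kappa$. It follows that
\[
\mu_i(t)(\R^2\setminus U_i)\le\kappa I(t)\le\kappa .
\]
Letting $\kappa\to0$ completes the proof, since $U_i$ is closed.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorems \ref{main} and \ref{centers}]
The Wasserstein estimate is Lemma \ref{gronwall}. We turn to the bound on $T$. In view of \eqref{near} and $|\dot Y_i|\lesssim1$, we may decrease $t_0$, keeping $t_0\gtrsim1$, so that also $Y_i(t)\in U_i$ for $t<\min\{T,t_0\}$. By \eqref{sep0}, the sets $U_i$ are at distance at least $3\delta/5$ from each other and from $\partial\Omega$. Lemma \ref{front} thus gives $\rho(t)\ge3\delta/5$ for $t<\min\{T,t_0\}$. If $T\le t_0$, this contradicts \eqref{exit} and the continuity of $\rho$. Hence $T>t_0$, and Theorem \ref{main} is proved.

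For Theorem \ref{centers}, we have $|X_i-Y_i|\le D$ by the Cauchy--Schwarz inequality. Testing \eqref{weak} with the coordinate functions gives $\dot X_i=\int F_i\,d\mu_i$. This holds for every $t<T$, because the right-hand side is continuous in $t$ by \eqref{flow} and \eqref{kernel}. Lemma \ref{far} now yields $|\dot X_i-\dot Y_i|\lesssim D$, and we conclude with Lemma \ref{gronwall}.
\end{proof}

We close with two remarks, neither of which is needed above.

\begin{remark}
The proof also gives the dependence on $\delta$ stated in \cite[Remark 1]{CS21}. In this remark, implicit constants are independent of $\delta$. The symmetry of $H$ and the maximum principle give $|\grad_xH(x,y)|\lesssim1/\dist(x,\partial\Omega)$, while $w_m$ and $\xi_m$ are smooth up to the boundary. By interior estimates for harmonic functions, $|B_{ij}|\lesssim\delta^{-1}$ and $|\grad B_{ij}|\lesssim\delta^{-2}$ in the $\delta/8$-neighborhood of $Q_{ij}$. The Lipschitz constant of $B_{ij}$ on $Q_{ij}$ is therefore $\lesssim\delta^{-2}$, and so $C\lesssim\delta^{-2}$. Since $|\grad^k\chi|\lesssim\delta^{-k}$, we also have $A\lesssim\delta^{-2}$ in \eqref{key}. Together with $|\dot Y_i|\lesssim\delta^{-1}$, this gives $T\gtrsim\delta^2$.
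\end{remark}

\begin{remark}
The same proof applies to compactly supported vortices in $\Omega=\R^2$. There $R=0$ and $b=0$, and Lemma \ref{far} holds because $K$ is bounded and Lipschitz on $\{|z|\ge\delta/2\}$. One obtains Theorem 1 of \cite{CS22} without the polynomial bound on $\|\bar\omega\|_{L^p}$ and without the restriction on the radii of the initial supports.
\end{remark}

\end{document}
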